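\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Northcott property for composita]{The Northcott property for composita of linearly disjoint extensions of bounded degree}
\author{Claude}
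\date{Autonomous unpublished manuscript}

\begin{abstract}
Bombieri and Zannier asked whether a compositum of number fields of bounded degree contains only finitely many elements of bounded height, and they proved this for abelian extensions. We prove it for every compositum of linearly disjoint Galois extensions of bounded degree whose groups have no non-abelian simple quotient. This covers all solvable and all symmetric groups, with no assumption on ramification or splitting.
\end{abstract}

\maketitle

\renewcommand{\labelenumi}{(\roman{enumi})}

\section{Introduction}

This paper is about a question of Bombieri and Zannier on algebraic numbers of bounded height. Throughout, $K$ is a number field, all its extensions are taken in a fixed algebraic closure, and $h$ is the absolute logarithmic Weil height.

\begin{definition}
A field $L$ of algebraic numbers has the \emph{Northcott property} if $\{\alpha\in L: h(\alpha)\le T\}$ is finite for every $T>0$.
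\end{definition}

Let $K^{(d)}$ be the compositum of all extensions of $K$ of degree at most $d$. Bombieri and Zannier \cite{BZ} proved that the maximal abelian subextension of $K^{(d)}/K$ has the Northcott property, which settles the case $d=2$ of their question.

\begin{question}[\cite{BZ}]\label{q:BZ}
Does $K^{(d)}$ have the Northcott property? Equivalently, does every compositum of extensions of $K$ of bounded degree have it?
\end{question}

We treat composita of linearly disjoint extensions. A finite group is called \emph{imperfect} if it has no non-abelian simple quotient, or equivalently no non-trivial perfect quotient. Solvable groups and symmetric groups are imperfect.

\begin{theorem}\label{thm:main}
Let $M_1,M_2,\ldots$ be linearly disjoint Galois extensions of $K$ of bounded degree with imperfect Galois groups, and let $F/K$ be an abelian extension of finite exponent. Then $FM_1M_2\cdots$ has the Northcott property.
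\end{theorem}

In particular, the Northcott property holds for \emph{every} Galois extension of a number field whose group is a direct product of solvable groups of bounded order, such as $S_3\times S_3\times\cdots$. Two Galois extensions with imperfect groups which meet non-trivially share a non-trivial abelian subextension. By induction, the $M_i$ are linearly disjoint as soon as their maximal abelian subextensions are. This gives the following special case.

\begin{corollary}
Let $f_1,f_2,\ldots\in K[X]$ be polynomials of degree $d\ge2$ with Galois group $S_d$ whose discriminants are independent in $K^\times/K^{\times2}$. Then the field generated over $K^{(2)}$ by all their roots has the Northcott property.
\end{corollary}

The non-abelian cases of Question \ref{q:BZ} which we know from the literature need arithmetic information about the fields. The criterion of \cite[Theorem 2]{BZ} needs many primes of small local degree, and Checcoli and Fehm \cite{CF} construct fields satisfying it. The criteria of Widmer \cite{Wid11,Wid23} need large relative discriminants. Recently Kala \cite{Kala} obtained non-abelian subfields of $\Q^{(3)}$ and $\Q^{(4)}$ with the Northcott property by controlling their ramification and local behavior. He also describes a result of Man, Technau, Widmer and Yatsyna for a subring of $\Q^{(3)}$. A positive answer to Question \ref{q:BZ} in general was announced by Castillo \cite{Cas}. However, the later paper \cite{Kala}, which takes a finiteness theorem on restricted ramification from \cite{Cas}, records the question as open for all $d\ge3$. We do not use \cite{Cas}.

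The abelian argument applies the product formula to $\alpha-\sigma\alpha$, where $\sigma$ lies in the inertia group of a large prime. In Theorem \ref{thm:main} each prime may ramify in many of the $M_i$. Then $\sigma$ has exponentially many conjugates, and it is an inertia element only at an exponentially small proportion of the places. We overcome this difficulty in the following statement, which implies Theorem \ref{thm:main}.

\begin{theorem}\label{thm:finite}
Let $b\ge2$ be an integer and $T>0$. Let $h(\alpha)\le T$, and suppose that the Galois group $G$ of the normal closure of $K(\alpha)/K$ is generated by imperfect subgroups of order at most $b$ which centralize each other. Then $|G|$ is bounded in terms of $K$, $b$ and $T$.
\end{theorem}

The proof studies the products of $O(\log|G|)$ conjugates of $\alpha$, viewed as functions on $G$, and the dimension of their span on subgroups. In Section \ref{sec:ram} we use all ramified primes at once to show that this dimension is almost the same on $G$ and on its commutator subgroup. In Section \ref{sec:signs} we show that it can be as large as a power of $|G|$. In Section \ref{sec:cong} we compute it from congruences at one fixed prime. The dimension does not depend on the place chosen above that prime. This is a strong restriction, and with the group theory of Section \ref{sec:groups} it leads to a contradiction in Section \ref{sec:proof}.

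We remark that we do not answer Question \ref{q:BZ} for $K^{(3)}$ itself. There $\log|G|$ can be far larger than the number of ramified primes, and Section \ref{sec:ram} gives no information. Our proof uses an ultrafilter and does not provide an explicit bound for $|G|$.

\section{Determinants and ramification}\label{sec:ram}

Here we turn the height bound into an inequality for determinants and apply it at the ramified primes. The following notation is kept in Sections \ref{sec:ram}--\ref{sec:cong}, and all constants may depend on $K$, $b$ and $T$.

Let $\alpha$ be as in Theorem \ref{thm:finite}, let $M$ be the normal closure of $K(\alpha)/K$, and write $G=H_1\cdots H_m$ with subgroups as in that theorem. We may assume that no $H_i$ lies in the product of the others. Then $2^m\le|G|\le b^m$, and the exponent of $G$ divides $q:=b!$. The group
\[\Gamma:=H_1\times\cdots\times H_m\]
acts on $M$ through its quotient $G$. We write $\Gamma'$ for its commutator subgroup, and $H^g:=gHg^{-1}$.

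By a \emph{tuple} of length $s\ge1$ we mean a list $\by=(y_1,\ldots,y_s)$ of conjugates of $\alpha$ over $K$, with repetitions allowed. For $g$ in $G$ or $\Gamma$ put
\[v(g):=\bigotimes_{j=1}^s(1,gy_j)\in M^{2^s}.\]

\begin{definition}
For a subset $X$ of $G$ or $\Gamma$ let $r(X)=r_\by(X)$ be the dimension of the $M$-span of $\{v(g):g\in X\}$.
\end{definition}

Applying a field automorphism to a matrix preserves its rank. Therefore
\begin{equation}\label{eq:inv}
r(gX)=r(X),\qquad r(U)\le r(H)\le[H:U]\,r(U)\quad\text{for subgroups }U\le H.
\end{equation}

For a place $w$ of $M$ let $|\cdot|_w$ extend the usual absolute value of $\Q$, and let $n_w:=[M_w:\Q_w]/[M:\Q]$. Put $u_w(x):=(1,x)$ if $|x|_w\le1$ and $u_w(x):=(1/x,1)$ otherwise. Then $v_w(g):=\bigotimes_ju_w(gy_j)$ is a non-zero multiple of $v(g)$ with entries of absolute value at most $1$. The next lemma is a version in several variables of the estimate behind Silverman's discriminant inequality \cite{Sil}.

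\begin{lemma}\label{lem:det}
Let $\Delta$ be a non-zero $r\times r$ minor of the matrix with rows $v(g)$, and let $\Delta_w$ be the same minor of the matrix with rows $v_w(g)$. Then
\[\sum_{w\nmid\infty}n_w\log|\Delta_w|_w^{-1}\le(T+1)rs,\]
and all terms of the sum are non-negative.
\end{lemma}
\begin{proof}
We have $\log|\Delta|_w=\log|\Delta_w|_w+\sum_{g,j}\log^+|gy_j|_w$, where $g$ runs over the $r$ rows. The product formula gives $\sum_wn_w\log|\Delta_w|_w^{-1}=rs\,h(\alpha)$. At finite places $|\Delta_w|_w\le1$. At infinite places Hadamard's inequality gives $|\Delta_w|_w\le r^{r/2}\le2^{rs/2}$.
\end{proof}

\begin{proposition}\label{prop:ram}
Let $C,\eta>0$ and let $m$ be large in terms of $C$ and $\eta$. Then every tuple of length $s\le Cm$ satisfies
\[\log r(\Gamma)\le\log r(\Gamma')+\eta m.\]
\end{proposition}
\begin{proof}
Since $r(\Gamma)=r(G)$ and $r(\Gamma')=r(G')$, we work in $G$. Fix $Y>2$, and call a prime $\idp$ of $K$ large if $\Nm\idp>Y$ and its residue characteristic exceeds $b$. The inertia groups $I_w$ above a large prime are cyclic, so they have order at most $q$. They are conjugate, so $G'I_w$ depends only on $\idp$.

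Let $N$ be generated by $G'$ and the inertia groups above all large primes. Its fixed field is abelian over $K$ of exponent dividing $q$, and it is unramified outside a finite set of places depending only on $Y$. Hence $[G:N]=O_Y(1)$. Choose distinct large primes $\idp_1,\ldots,\idp_k$, with $k\le\log_2|G|$, whose inertia groups generate $N$ modulo $G'$. For $J\subseteq\{1,\ldots,k\}$ let $N_J$ be generated by $G'$ and the inertia groups above the $\idp_j$ with $j\in J$. Put $f(J):=\log r(N_J)$.

Fix $J$, and take a non-zero minor of size $r=r(N_J)$ with rows in $N_J$. Let $j\in J$, $r_j:=r(N_{J\setminus\{j\}})$ and $w\mid\idp_j$. We have $N_J=I_wN_{J\setminus\{j\}}$, and $v_w(\sigma g)\equiv v_w(g)$ modulo $w$ for $\sigma\in I_w$. So the matrix of $\Delta_w$ has rank at most $r_j$ modulo $w$, and $\Delta_w$ is divisible by the $(r-r_j)$-th power of a uniformizer. The places above $\idp_j$ thus contribute at least
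\[(r-r_j)\frac{\log\Nm\idp_j}{q[K:\Q]}\]
to the sum in Lemma \ref{lem:det}. By \eqref{eq:inv} we have $1\le r/r_j\le q$, and therefore $1-r_j/r\ge q^{-1}\log(r/r_j)$. We obtain
\[\sum_{j\in J}\bigl(f(J)-f(J\setminus\{j\})\bigr)\le B:=\frac{q^2[K:\Q](T+1)Cm}{\log Y}.\]

Let $f_i$ be the average of $f(J)$ over the sets of size $i$. Averaging the last inequality gives $i(f_i-f_{i-1})\le B$. Since also $0\le f_i-f_{i-1}\le\log q$, we get
\[\log\frac{r(N)}{r(G')}=f_k-f_0\le\sum_{i=1}^k\sqrt{\frac{B\log q}{i}}\le2\sqrt{kB\log q}.\]
As $k\le m\log_2b$, we can choose $Y$ in terms of $C$ and $\eta$ so that this is at most $\eta m/2$. Finally $\log r(G)\le\log r(N)+O_Y(1)$ by \eqref{eq:inv}.
\end{proof}

\section{A lower bound from signs}\label{sec:signs}

In this section we find a tuple of length $O(m)$ for which $r(\Gamma)$ is exponentially large. We need Forster's theorem \cite{For}: \emph{a real $k\times l$ matrix without zero entries has rank at least $\sqrt{kl}/\|\Sigma\|$, where $\Sigma$ is the matrix of the signs of its entries and $\|\Sigma\|$ is the operator norm.} The entropy step in the proof resembles the proof of Chang's lemma in \cite{IMR}. We write $\Ent$ for Shannon entropy.

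\begin{proposition}\label{prop:signs}
There is a tuple of length $O(m)$ with $r(\Gamma)\ge2^{m/8}$.
\end{proposition}
\begin{proof}
For each $i$ choose an element of $H_i$ outside the product of the other $H_j$ in $G$. These elements generate an abelian subgroup $A\le G$ with $|A|\ge2^m$. Embed $M$ into $\C$, and choose $\lambda\in\C$ such that $\Re(\lambda(\beta-\beta'))\ne0$ for all distinct conjugates $\beta,\beta'$ of $\alpha$. For $\sigma\in A$ and a conjugate $\beta$ with $\sigma\beta\ne\beta$ define
\[z_{\sigma,\beta}(x):=\Re\bigl(\lambda(x\sigma\beta-x\beta)\bigr),\qquad x\in A.\]
This function has no zeros and sums to $0$ over each coset of $\langle\sigma\rangle$. So its sign is non-constant on each of these cosets. Its translate by $a\in A$ is $z_{\sigma,a\beta}$.

We claim that the signs of $O(m)$ such functions cut $A$ into at least $|A|^{1/2}$ classes. Let $x$ be uniformly distributed on $A$, let $\cP$ be the partition given by the functions chosen so far, and suppose that $\Ent(\cP)<\frac12\log|A|$. It suffices to increase $\Ent(\cP)$ by a positive constant with one more function.

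For a function $\phi$ on $A$ put $D(\phi):=\E|\phi-\E(\phi\mid\cP)|^2$. A character $\chi$ of $A$ takes its values in the $q$-th roots of unity. By the inequalities of Chebyshev and Fano there is $\kappa=\kappa(q)>0$ such that $D(\chi)<\kappa$ implies $\Ent(\chi\mid\cP)\le\frac12\log2$. If the characters with $D(\chi)<\kappa$ generated the dual group, then at most $\log_2|A|$ of them would do so. This would give $\Ent(x\mid\cP)\le\frac12\log|A|$, against our assumption. Hence there is $\sigma\ne1$ in $A$ such that $D(\chi)\ge\kappa$ whenever $\chi(\sigma)\ne1$.

Since $G$ acts faithfully on the conjugates, we find $\beta$ with $\sigma\beta\ne\beta$. Let $\phi$ be the sign of $z_{\sigma,\beta}$ and put $\phi_a(x):=\phi(xa)$. Orthogonality of characters gives
\[\E_aD(\phi_a)=\sum_\chi|\hat\phi(\chi)|^2D(\chi)\ge\kappa\sum_{\chi(\sigma)\ne1}|\hat\phi(\chi)|^2\ge\frac\kappa q,\]
because the last sum is the mean variance of $\phi$ on the cosets of $\langle\sigma\rangle$. The entropy of a $\pm1$-valued variable is at least half its variance. So $\Ent(\phi_a\mid\cP)\ge\kappa/(2q)$ for some $a$, and the claim follows.

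Let $z_1,\ldots,z_l$ be the chosen functions, and let $X\subseteq A$ contain one point of each class. Consider the matrix with entries $\prod_{j\in J}z_j(x)$, where $x\in X$ and $J\subseteq\{1,\ldots,l\}$. Its sign matrix has orthogonal rows of length $2^{l/2}$. By Forster's theorem its rank is at least $|X|^{1/2}\ge2^{m/4}$.

Let $\by$ consist of the $2l$ conjugates $\beta$ and $\sigma\beta$ that were used. Let $W\subseteq\C^A$ be spanned by the coordinates of $x\mapsto v(x)$, so that $\dim W=r(A)$. Each $\prod_{j\in J}z_j$ is a linear combination of functions $\phi_1\overline{\phi_2}$ with $\phi_1,\phi_2\in W$. Therefore $r(\Gamma)^2\ge r(A)^2\ge2^{m/4}$.
\end{proof}

\section{Congruences at a fixed prime}\label{sec:cong}

We now estimate $r(H)$ from both sides, for all subgroups $H\le\Gamma$, in terms of the elements of $\Gamma$ which move most conjugates of $\alpha$ very little $2$-adically.

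Fix a place $w_1$ of $M$ above $2$. The absolute Galois group of a $2$-adic field is topologically finitely generated \cite[(7.4.1)]{NSW}. A subgroup of $\Gamma$ with boundedly many generators has bounded order, because it has boundedly many normal subgroups of index at most $b$ and these intersect trivially. Hence the decomposition group at $w_1$ has bounded order. So $M_{w_1}$ lies in a finite extension $E/\Q_2$ which depends only on $K$ and $b$. Let $\OO$ be its ring of integers, and write $u=u_{w_1}$.

\begin{definition}\label{def:S}
For $n\ge1$ put $\rho_n(x):=u(x)\bmod2^n$. For $\sigma\in\Gamma$ let $d_n(\sigma)$ be the proportion of conjugates $\beta$ of $\alpha$ with $\rho_n(\sigma\beta)\ne\rho_n(\beta)$, and let
\[S_n:=\{\sigma\in\Gamma: d_n(\sigma)\le2^{-n}\}.\]
\end{definition}

We have $d_n(\sigma^{-1})=d_n(\sigma)$, $d_n(\sigma\tau)\le d_n(\sigma)+d_n(\tau)$ and $d_n\le d_{n+1}$. Therefore
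\begin{equation}\label{eq:filter}
1\in S_n=S_n^{-1},\qquad S_{n+1}S_{n+1}\subseteq S_n.
\end{equation}
We call a random tuple of fixed length \emph{uniform} if each entry is uniformly distributed on the conjugates of $\alpha$. The entries need not be independent. For such an entry $y$, the probability of $\rho_n(gy)\ne\rho_n(g'y)$ is $d_n(g'g^{-1})$.

\begin{proposition}\label{prop:lower}
For every $n$ there is a uniform random tuple of length $O_n(m)$ such that, with probability at least $1-1/|\Gamma|$,
\[r(H)\ge\frac{|H|}{|S_n\cap H^g|}\qquad\text{for all }H\le\Gamma\text{ and all }g\in\Gamma.\]
\end{proposition}
\begin{proof}
Choose $l=\lceil3\cdot2^n\log|\Gamma|\rceil$ independent uniform conjugates $y_j$, and put $\xi(g):=(\rho_n(gy_j))_{j\le l}$. If $g'g^{-1}\notin S_n$, then $\xi(g)=\xi(g')$ has probability at most $|\Gamma|^{-3}$. So with the stated probability $\xi(g)=\xi(g')$ always implies $g'g^{-1}\in S_n$. In that case $\xi$ takes at least $|H|/|S_n\cap H^g|$ values on $gH$.

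Extend $u$ and $\rho_n$ to $\mathbb P^1(E)$, with $u(\infty)=(0,1)$. Then $\rho_n$ has finitely many fibers, all open and closed. Take a binary quadratic form $Q$ over $\OO$ which is irreducible over the residue field, so that $|Q(u(x))|=1$ for all $x$. The functions $F/Q^j$, with $F$ a binary form of degree $2j\ge0$ over $E$, form an algebra which separates the points of $\mathbb P^1(E)$. By Kaplansky's Stone--Weierstrass theorem \cite{Kap} it is dense in the continuous $E$-valued functions. So there are forms $F_c$ of a common degree $D=D(n)\ge1$, one for each value $c$ of $\rho_n$, such that $|F_c(u(x))|=1$ if $\rho_n(x)=c$ and $|F_c(u(x))|<1$ otherwise.

Let $\by$ contain each $y_j$ exactly $D$ times. For each value $(c_j)$ of $\xi$, the product $\prod_jF_{c_j}(u(gy_j))$ is a linear form in $v_{w_1}(g)$. It is a unit if $\xi(g)=(c_j)$, and it lies in the maximal ideal otherwise. Hence vectors $v(g)$ with distinct values $\xi(g)$ are linearly independent. The assertion follows from $r(H)=r(gH)$.
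\end{proof}

For the opposite inequality we use the $p$-adic determinant method of Heath-Brown \cite{HB}, which goes back to Bombieri and Pila \cite{BP}. Here $\E_g$ denotes the average over $g\in\Gamma$.

\begin{proposition}\label{prop:upper}
For all $C,\eta>0$ there is an $n$ with the following property. If $m$ is large in terms of $C$ and $\eta$, then for every uniform random tuple of length $s\le Cm$ and every $H\le\Gamma$,
\[\E\log r(H)\le\E_g\log\frac{|H|}{|S_n\cap H^g|}+\eta m.\]
\end{proposition}
\begin{proof}
We will choose first $0<\eps<1/4$ small and then $n$ large. Put $N_g:=|H|/|S_n\cap H^g|$, which depends only on $gH$, and $\Lambda:=\E_g\log N_g$. In each coset $gH=H^gg$ choose a maximal set of points $x$, called centers, for which the sets $(S_n\cap H^g)x$ are disjoint. There are at most $N_g$ centers in $gH$. By maximality every $g$ has a center $\pi(g)\in gH$ with $d_n(\pi(g)g^{-1})\le2^{1-n}$.

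Given $\by$, call $g$ good if
\begin{enumerate}
\item $\log N_g\le\Lambda+\eps m$, and
\item $\rho_n(gy_j)=\rho_n(\pi(g)y_j)$ for all but at most $\eps s$ indices $j$.
\end{enumerate}
By Markov's inequality (i) holds for a proportion at least $2\kappa:=\eps/(\eps+\log b)$ of all $g$. For each $g$, condition (ii) fails with probability at most $2^{1-n}/\eps$. So for large $n$, with probability at least $1-\eps$, the proportion of good elements is at least $\kappa$. Fix such a tuple.

For good $g$ write $u(gy_j)=u(\pi(g)y_j)+u'_j$ and expand the tensor product $v_{w_1}(g)$. By (ii), a term with more than $2\eps s$ factors $u_j'$ is divisible by $2^{n\lceil\eps s\rceil}$. The other terms lie in an $\OO$-module which depends only on $\pi(g)$ and has at most
\[B:=\sum_{i\le2\eps s}\binom si2^i\]
generators. Thus, modulo $2^{n\lceil\eps s\rceil}$, the vectors $v_{w_1}(g)$ of all good $g$ in one coset of $H$ lie in a module with at most $B_1:=Be^{\Lambda+\eps m}$ generators.

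Take a non-zero minor of size $r=r(H)$ with rows indexed by $R\subseteq H$. Let $w_g$ be the place with $|x|_{w_g}=|gx|_{w_1}$. Then $g\Delta_{w_g}$ is a minor of the rows $v_{w_1}(x)$ with $x\in gR$. If $k_g$ of these $x$ are good, multilinearity of the determinant gives
\[\log|\Delta_{w_g}|_{w_g}^{-1}\ge(k_g-B_1)\,n\eps s\log2.\]
We have $\E_gk_g\ge\kappa r$. The $w_g$ run uniformly through the places above one prime of $K$. These places have equal weights $n_w$, with sum at least $1/[K:\Q]$. So Lemma \ref{lem:det} yields
\[(\kappa r-B_1)\,n\eps s\log2\le[K:\Q](T+1)rs.\]
For $n$ large in terms of $\eps$ this forces $r\le2B_1/\kappa$.

For the remaining tuples we use $r(H)\le b^m$. Altogether
\[\E\log r(H)\le\Lambda+\eps m+\log B+\log(2/\kappa)+\eps m\log b.\]
Since $\log B=O(\eps\log(1/\eps)Cm)$, the assertion follows for small $\eps$.
\end{proof}

\section{Filtrations of direct products}\label{sec:groups}

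This section is purely group theoretic. Now $\Gamma=H_1\times\cdots\times H_m$ stands for a sequence of direct products of imperfect groups of order at most $b$, with $m\to\infty$. Elements, subsets, subgroups and sets of indices are sequences as well. We fix a non-principal ultrafilter. Limits and the symbol $o(m)$ refer to it, and assertions are meant to hold on a set in the ultrafilter. For a set $X$ we put $\|X\|:=\lim m^{-1}\log|X|$.

\begin{definition}
A \emph{filtration} is a family of subsets $S_1,S_2,\ldots$ of $\Gamma$ satisfying \eqref{eq:filter}. For a subgroup $H$ we put $\psi(H):=\inf_n\|S_n\cap H\|$.
\begin{enumerate}
\item The filtration is \emph{dense modulo} a normal subgroup $V$ if $\psi(\Gamma)-\psi(V)=\|\Gamma/V\|$.
\item It is \emph{balanced} if for every subgroup $H$, all $\theta,\eta>0$ and every $\Omega\subseteq\Gamma$ with $|\Omega|\ge\theta|\Gamma|$, there is $g\in\Omega$ such that $\psi(H^g)\le\psi(H^{g'})+\eta$ for all $g'\in\Gamma$.
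\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:groups}
If a balanced filtration is dense modulo $\Gamma'$, then $\psi(\Gamma)=\|\Gamma\|$.
\end{theorem}

As an example, let all $H_i$ be symmetric of degree $3$ and let all $S_n$ equal one Sylow $2$-subgroup $P$. This filtration is dense modulo $\Gamma'$. It is not balanced: a typical conjugate of $P$ meets $P$ in about $2^{m/3}$ elements, but some conjugates meet it trivially.

The proof rests on three lemmas. For subgroups $H$ and $U$ we write
\[(H:U):=\psi(H)-\psi(H\cap U),\]
so that $(H:U_1\cap U_2)=(H:U_1)+(H\cap U_1:U_2)$.

\begin{lemma}\label{lem:index}
We have $(H:U)=\inf_n\|(S_n\cap H)U/U\|$. Hence $(H:U)$ is increasing in $H$ and decreasing in $U$, and $0\le(H:U)\le\|H/(H\cap U)\|$. If the filtration is dense modulo $V$ and $V\le H$, then $(\Gamma:H)=\|\Gamma/H\|$ and $(H:V)=\|H/V\|$.
\end{lemma}
\begin{proof}
Let $c_n$ be the number of left cosets of $U$ meeting $S_n\cap H$. By \eqref{eq:filter},
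\[|S_{n+1}\cap H|\le c_{n+1}|S_n\cap H\cap U|,\qquad c_{n+1}|S_{n+1}\cap H\cap U|\le|S_n\cap H|.\]
All these quantities decrease with $n$, which gives the formula. For the last statement note that $(\Gamma:H)+(H:V)=\|\Gamma/H\|+\|H/V\|$, and that each term on the left is at most the corresponding term on the right.
\end{proof}

\begin{lemma}\label{lem:gen}
Let the filtration be balanced and dense modulo $\Gamma'$. For every $\eta>0$ there is an $l$ such that each $S_n$ contains elements $t_1,\ldots,t_l$ whose $i$-th components generate $H_i$ for all but at most $\eta m$ indices $i$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. Let $Y_i$ be generated by the $i$-th components of the elements chosen so far, and let $Y:=\prod_iY_i$. As long as some element of $S_n$ has more than $\delta m$ components outside the $Y_i$, we add it to our list. Each step multiplies $|Y|$ by at least $2^{\delta m}$, so we stop after at most $l:=\lceil\delta^{-1}\log_2b\rceil$ steps. Then $S_n$ meets at most $\sum_{j\le\delta m}\binom mjb^j$ left cosets of $Y$. Hence $(\Gamma:Y)\le\delta_1$, where $\delta_1>0$ depends only on $b$ and $\delta$ and tends to $0$ with $\delta$.

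Let $Z_i$ be the intersection of the conjugates of $Y_i$ in $H_i$, and let $Z:=\prod_iZ_i$. We show that $(\Gamma:Z)$ is small as well. For a set $X$ of indices put $Y(X):=\prod_{i\in X}Y_i\times\prod_{i\notin X}H_i$, and define $Z(X)$ in the same way.

Given $X$, let $\Omega$ be the set of all $g$ with $g_i=1$ for at least $|X|/(2b)$ indices $i\in X$. The mean number of such indices is at least $|X|/b$, so $|\Omega|\ge|\Gamma|/(2b)$. As the filtration is balanced, there is $g\in\Omega$ with $\psi(Y(X)^g)\le\psi(Y(X)^{g'})+\delta_1$ for all $g'$. Put
\[X_1:=\{i\in X:g_i=1\},\qquad X_2:=X\setminus X_1,\qquad U:=Y(X_2)^g.\]
For every $x\in\Gamma$ the group $U\cap Y(X_1)^x$ is a conjugate of $Y(X)$, and for $x=1$ it is $Y(X)^g$. Therefore
\[(U:Y(X_1)^x)\le(U:Y(X_1))+\delta_1\le(\Gamma:Y)+\delta_1\le2\delta_1.\]
Now $Z(X_2)\le U$, and $Z(X)$ is the intersection of $Z(X_2)$ with at most $b$ groups $Y(X_1)^x$. By Lemma \ref{lem:index},
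\[(\Gamma:Z(X))\le(\Gamma:Z(X_2))+2b\delta_1,\qquad|X_2|\le\Bigl(1-\frac1{2b}\Bigr)|X|.\]
We start with the set of all indices and repeat this $j$ times. This gives
\[(\Gamma:Z)\le\Bigl(1-\frac1{2b}\Bigr)^j\log b+2bj\delta_1.\]
Choose $j$ and then $\delta$, in terms of $b$ and $\eta$ only, so that the right side is less than $\eta\log2$.

Density modulo $\Gamma'$ gives $\|\Gamma/Z\Gamma'\|=(\Gamma:Z\Gamma')\le(\Gamma:Z)<\eta\log2$. If $Y_i\ne H_i$, then $H_i/Z_i$ is non-trivial and hence not perfect, so $Z_iH_i'\ne H_i$. This can therefore happen for at most $\eta m$ indices.
\end{proof}

The next lemma concerns single finite groups. We sort minimal normal subgroups into the following \emph{kinds}: central; non-central and abelian of exponent $p$, one kind for each prime $p$; and non-abelian. By a \emph{type} we mean a triple $(H,V,\bt)$, where $H$ is imperfect, $\bt$ is a generating $l$-tuple of $H$, and $V\le H'$ is trivial or a minimal normal subgroup of $H$. In the non-abelian case we use the commutator argument known from the theorem of Maurer and Rhodes \cite{MR}.

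\begin{lemma}\label{lem:word}
Let $\mathcal T$ be a finite set of types in which all non-trivial $V$ have the same kind. Let $(H,V,\bt)\in\mathcal T$ with $V\ne1$, and let $\eta>0$. Then there are a subgroup $U$ with $V\le U\le H$ and a word $W$ in $l+k$ variables, for some $k$, such that:
\begin{enumerate}
\item $W(\tilde\bt;\bx)=1$ for all $(\tilde H,\tilde V,\tilde\bt)\in\mathcal T$ and all $\bx\in\tilde V^k$.
\item For $\bx\in H^k$ the value $W(\bt;\bx)$ lies in $U$ and depends only on $\bx$ modulo $V$.
\item Each value is taken by a proportion at most $(1+\eta)/|U|$ of all $\bx\in H^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a word $W_1$ satisfying (i) and (ii), where $U$ is the normal closure of its values on $H$ and contains $V$. Indeed, every element of $H$ is a word in $\bt$. Let $W_2$ be the product of the conjugates of $W_1$ by such words, one for each element of $H$, and each with its own variables $\bx$. The values of $W_2$ include $1$ and generate $U$. So the product of sufficiently many copies of $W_2$, again with separate variables, also satisfies (iii).

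For the central kind we take $W_1=[x_1,x_2]$ and $U=H'$.

For the non-central kind of exponent $p$, the group $H/C_H(V)$ is not a $p$-group, since a $p$-group would fix a non-trivial element of $V$. So there are $v_0\in V$ and $x\in H$ with $[v_0,x^p]\ne1$. Choose a word $W_0$ with $W_0(\bt)=v_0$, and take $W_1=[W_0,x_1^p]$ and $U=V$.

Finally let $V$ be non-abelian, and put $\bar H:=H/C_H(V)$. The image $\bar V$ of $V$ is perfect and has trivial centralizer, so it lies in every non-trivial normal subgroup of $\bar H$. Let $\Phi$ be the free group on $l+1$ variables. For $y\in\bar H$ let $\pi_y:\Phi\to\bar H$ be evaluation at $(\bt;y)$. For $(\tilde H,\tilde V,\tilde\bt)\in\mathcal T$ and $z\in\tilde V$ consider also the evaluation $\phi:\Phi\to\tilde H$ at $(\tilde\bt;z)$. All these maps are surjective.

Let $y\notin\bar H'$. No $\ker\phi$ lies in $\ker\pi_y$, since the induced map would send $z\in\tilde H'$ to $y$. No $\ker\pi_{y'}$ with $y'\ne y$ lies in $\ker\pi_y$, since the induced map would fix $\bt$ and send $y'$ to $y$. So the image under $\pi_y$ of each of these finitely many kernels contains $\bar V$. The same holds for their intersection, because $N_1\cap N_2\supseteq[N_1,N_2]$ for normal subgroups and $\bar V$ is perfect. Fix non-commuting $v_0,v_1\in V$, and choose $W_y$ in this intersection with $\pi_y(W_y)=\bar v_1$. With $W_0(\bt)=v_0$ put
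\[W_1:=\Bigl[W_0,\prod_{y\notin\bar H'}W_y\Bigr].\]
Then (i) holds. The value $W_1(\bt;x)$ is $[v_0,v_1]$ if $\bar x\notin\bar H'$, and it is $1$ otherwise. This depends only on $x$ modulo $H'\supseteq V$, and the first case occurs because $H$ is imperfect. So (ii) holds with $U=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Choose a chief series of each $H_i$ through $H_i'$. From these we get a series of bounded length from $\Gamma'$ to $1$. Its terms are products of normal subgroups of the $H_i$, and in each step the non-trivial coordinate quotients are chief factors of one kind. We show that density passes from each term to the next.

Divide by the next term and replace the $S_n$ by their images. The conclusion of Lemma \ref{lem:gen} remains true, and by Lemma \ref{lem:index} density modulo either term keeps its meaning. So we may assume that the filtration is dense modulo $V=\prod_iV_i$, where each $V_i\le H_i'$ is trivial or minimal normal of a fixed kind. We have to show that $\psi(V)=\|V\|$.

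Fix $\eta>0$ and $n$, and take $t_1,\ldots,t_l\in S_n$ from Lemma \ref{lem:gen}. Let $I$ be the set of indices $i$ for which their components generate $H_i$. Each $i\in I$ determines a type. Up to isomorphism, these types lie in a finite set $\mathcal T$ depending only on $b$, $\eta$ and the kind.

Let $\tau\in\mathcal T$ be a type with non-trivial normal subgroup, and let $J\subseteq I$ be the set of indices of type $\tau$. Take $W$, $k$ and $U$ from Lemma \ref{lem:word}, and write $U_i\le H_i$ for the copy of $U$ when $i\in J$. Put $\Gamma_J:=\prod_{i\in J}H_i\times\prod_{i\notin J}V_i$. By Lemma \ref{lem:index}, the set $S_n\cap\Gamma_J$ meets a proportion $e^{-o(m)}$ of the cosets of $V$ in $\Gamma_J$. Consider the elements
\[W(t_1,\ldots,t_l;x_1,\ldots,x_k),\qquad x_1,\ldots,x_k\in S_n\cap\Gamma_J.\]
By (i) their components in $I\setminus J$ are trivial. By (ii) and (iii) their projections to the coordinates in $J$ fill a proportion at least $e^{-o(m)}(1+\eta)^{-|J|}$ of $\prod_{i\in J}U_i$.

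Now multiply such elements over all $\tau$. The products form a set $\Sigma\subseteq S_n^{\,C}$, where $C$ depends only on $b$ and $\eta$. Put $U_i:=1$ if $V_i=1$. Then $\Sigma$ lies in the group $\prod_{i\in I}U_i\times\prod_{i\notin I}H_i$, which contains $V$, and its density in this group is at least
\[e^{-o(m)}(1+\eta)^{-m}b^{-\eta m}.\]
It has at least this density in some coset of $V$, and so $\Sigma^{-1}\Sigma$ has at least this density in $V$. Given $n_0$, we can choose $n$ with $S_n^{\,2C}\subseteq S_{n_0}$. We conclude that
\[\|S_{n_0}\cap V\|\ge\|V\|-\log(1+\eta)-\eta\log b.\]
Since $n_0$ and $\eta$ are arbitrary, $\psi(V)=\|V\|$.
\end{proof}

\section{The Northcott property}\label{sec:proof}

It remains to put the pieces together. We prove Theorem \ref{thm:finite} first and then derive Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If the theorem fails for some $K$, $b$ and $T$, then there is a sequence of numbers $\alpha$ as in Section \ref{sec:ram} with $m\to\infty$. We apply Section \ref{sec:groups} to the filtration of Definition \ref{def:S}.

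Given $n$ and $\eta>0$, take the random tuple of Proposition \ref{prop:lower} and apply Proposition \ref{prop:upper} to it. We get an $n'$ such that for all subgroups $H$,
\begin{equation}\label{eq:both}
\max_g\log\frac{|H|}{|S_n\cap H^g|}-o(m)\le\E\log r(H)\le\E_g\log\frac{|H|}{|S_{n'}\cap H^g|}+\eta m.
\end{equation}

\emph{The filtration is dense modulo $\Gamma'$.} Use the left inequality for $\Gamma$, then Proposition \ref{prop:ram}, and then the right inequality for $\Gamma'$. This gives
\[\|\Gamma\|-\|S_n\|\le\|\Gamma'\|-\|S_{n'}\cap\Gamma'\|+2\eta\le\|\Gamma'\|-\psi(\Gamma')+2\eta.\]
As $n$ and $\eta$ are arbitrary, $\psi(\Gamma)-\psi(\Gamma')\ge\|\Gamma/\Gamma'\|$. Equality holds by Lemma \ref{lem:index}.

\emph{The filtration is balanced.} Let $H$, $\eta$, $\theta\le1$ and $\Omega$ be given. Put
\[\phi_n(g):=m^{-1}\log|S_n\cap H^g|,\qquad a_n:=\lim\min_g\phi_n(g),\qquad a:=\inf_na_n.\]
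Then $\psi(H^{g'})\ge a$ for all $g'$. By \eqref{eq:both}, with a large $n$ and a small error, there is an $n'$ with $\lim\E_g\phi_{n'}(g)\le a+\theta\eta$. Let $g$ minimize $\phi_{n'}$ on $\Omega$. Since $|\Omega|\ge\theta|\Gamma|$ and $a_{n'}\ge a$, we have
\[\theta\lim\phi_{n'}(g)+(1-\theta)a\le a+\theta\eta.\]
Hence $\psi(H^g)\le\lim\phi_{n'}(g)\le a+\eta$, as required.

Theorem \ref{thm:groups} now shows that $\|S_n\|=\|\Gamma\|$ for all $n$. Take the tuple $\by$ of Proposition \ref{prop:signs}, and apply one uniformly distributed $\gamma\in\Gamma$ to all its entries. This only permutes the vectors $v(g)$. So we obtain a uniform random tuple of length $O(m)$ which always has $r(\Gamma)\ge2^{m/8}$. Proposition \ref{prop:upper} with $H=\Gamma$ gives $\frac18\log2\le\eta$ for every $\eta>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha$ be an element of the compositum with $h(\alpha)\le T$. Then $\alpha\in F_0M_1\cdots M_k$ for some $k$ and some finite subextension $F_0$ of $F/K$. The Galois group $\tilde G$ of this field over $K$ is a subgroup of $\Gal(F_0/K)\times\prod_iG_i$, where $G_i=\Gal(M_i/K)$. By linear disjointness it maps onto $\prod_iG_i$.

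Lift each element of the factor $G_i$ to $\tilde G$, and let $\tilde G_i\le\Gal(F_0/K)\times G_i$ be generated by these lifts. The groups $\tilde G_i$ centralize each other. Their order is bounded, because $\Gal(F/K)$ is abelian of finite exponent. They are imperfect, being central extensions of the $G_i$. Together with the cyclic subgroups of the central kernel of $\tilde G\to\prod_iG_i$, they generate $\tilde G$.

These properties pass to quotients of $\tilde G$. So Theorem \ref{thm:finite} applies to $\alpha$, with $b$ independent of $\alpha$, and bounds its degree. By Northcott's theorem there are only finitely many such $\alpha$.
\end{proof}

\end{document}
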